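\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Huge\sc Odd Cycles}\\[3mm]
{\Large\sc Walrasian Equilibrium with a Fixed Supply\\ of Indivisible Goods}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}

\noindent We prove the \textit{Odd Cycle Theorem} for quasi-linear economies with indivisible goods. Whatever the valuations, Walrasian equilibrium can fail only if the consumers' elementary changes in demand contain an odd cycle that uses no more than twice the supply of any good. The \textit{Domain Theorem} gives the converse: a class of valuations closed under linear terms and endowments guarantees equilibrium at a given supply if and only if it admits no such cycle. In particular, this characterizes existence in the standard combinatorial auction with one unit of each good, where unimodularity is sufficient but not necessary. Unimodularity is the special case of our condition in which supply is large. As applications, we find exactly the supplies at which tree valuations guarantee equilibrium, and we give, for every $k$, a class that guarantees equilibrium with $k$ units of each good but not with $k+1$.

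\bigskip
\noindent{\bf Keywords}: \textit{Walrasian equilibrium, indivisible goods, demand types, demand complexes, unimodularity, balanced matrices, combinatorial auctions}

\newpage

\section{Introduction}

When goods are indivisible there may be no prices that clear the market. For a single quasi-linear economy, the matter is settled by comparing the values of two optimization problems, as in Bikhchandani and Mamer (1997) or the Duality Test of Bedard and Goeree (2023). A market designer needs more. She has to decide which preferences bidders may express before she sees their numbers, so she needs a guarantee for a whole class of valuations. The best known guarantee is for gross substitutes (Kelso and Crawford, 1982; Gul and Stacchetti, 1999), and Sun and Yang (2006) extend it to certain complements.

Which classes of valuations guarantee equilibrium? The leading answer is the Unimodularity Theorem of Danilov, Koshevoy and Murota (2001) and Baldwin and Klemperer (2019); see also Tran and Yu (2019). It classifies concave valuations by the directions in which demand can change, and says that equilibrium always exists if and only if these directions form a unimodular set. Jagadeesan and Teytelboym (2025) and Lang and Yang (2026) give related characterizations in terms of demand for bundles and of utility functions. In all these results, necessity is proved by choosing the \textit{supply} along with the valuations. But an auctioneer knows her supply, and it is often one unit of each good. For a fixed supply unimodularity is not necessary. The tree valuations of Candogan, Ozdaglar and Parrilo (2015), for instance, are not unimodular, yet they guarantee equilibrium with one unit of each good. As far as we know, no characterization has been available for a fixed supply, even in this case.

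We give one for every supply $\omega$. Call an elementary change in a consumer's demand a \textit{switch}. Call a list of switches an \textit{odd cycle} if it is a minimal list that cannot be given signs so that it cancels to within one unit of each good. The \textit{Odd Cycle Theorem} implies that an economy with arbitrary valuations has a Walrasian equilibrium unless its switches contain an odd cycle of total size at most $2\omega$. The \textit{Domain Theorem} shows that this condition is also necessary for any class of valuations that is closed under adding linear terms and giving consumers endowments. With one unit of each good, the obstruction is a cycle of goods with an odd number of complementarities, in which no good is used by three of the switches. With $L$ goods and at least $L/2$ units of each, the condition is total unimodularity.

We apply the theorems to two classes that are not unimodular. Tree valuations guarantee equilibrium exactly when every good at which the tree branches is in unit supply. In a market for licenses and sites, equilibrium is guaranteed exactly when the number of licenses is less than half the odd girth of a graph of sites. The second result shows that the bound $L/2$ is sharp.

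The signing condition is that of Ghouila-Houri (1962), and the idea of weakening it when right-hand sides are small comes from the theory of balanced matrices (Berge, 1972; Conforti and Cornu\'ejols, 1995) and $k$-balanced matrices (Conforti, Cornu\'ejols and Truemper, 1994; Conforti, Cornu\'ejols and Zambelli, 2004). Huang (2022) obtains a sufficient condition for existence by imposing balancedness on agents' acceptable sets. Our condition differs in two ways. It is imposed on changes in demand rather than on bundles, so it covers all gross substitutes. And it is weaker than balancedness, because it disregards a cycle that overuses \textit{any} good, even one that is not a link of the cycle. This second feature is needed for an exact answer, and it is the source of the difficulty. It brings the problem close to perfect graphs, where odd cycles are not the only obstruction (Chudnovsky et al., 2006). We show that they are the only obstruction here, by using the fact that a valuation assigns a value to every bundle.

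Section 2 introduces switches and odd cycles and states the Odd Cycle Theorem. Section 3 explains the role of the supply. Section 4 characterizes existence of equilibrium and gives the applications. Section 5 summarizes and notes what remains open. Proofs are in the Appendices.

\section{Switches and Odd Cycles}

There are $L$ goods, and the supply is a fixed vector $\omega\in\Z^L$ with $\omega_l\geq1$ for all $l$. Inequalities, absolute values, floors and ceilings of vectors are taken coordinate by coordinate, $e_l$ is the $l$-th unit vector, and ``$\co$'' is the convex hull. A vector $v$ \textit{uses} good $l$ if $v_l\neq0$.

A \textit{valuation} is any real function $u$ on a box of bundles $\{q\in\Z^L:0\leq q\leq b\}$, where $b\leq\omega$ may depend on the consumer. It is \textit{binary} if $b\in\{0,1\}^L$. We assume neither monotonicity nor concavity. Demand at prices $p\in\R^L$ is
\[
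Q(p)\,=\,\operatorname*{arg\,max}_{q}\;u(q)-\ip{p}{q}.
\]
A bundle $q$ lies \textit{between} $x$ and $y$ if $\min(x_l,y_l)\leq q_l\leq\max(x_l,y_l)$ for all $l$.

\begin{definition}
Let $x\neq y$ be bundles. The vector $y-x$ is a {\em switch} of $u$ if, for some $p\in\R^L$, $x$ and $y$ are exactly the maximizers of $u(q)-\ip{p}{q}$ among the bundles between them.
\end{definition}

For a binary valuation, the goods on which $x$ and $y$ agree can be held fixed by making their prices extreme. Its switches are therefore the vectors $y-x$ such that $Q(p)=\{x,y\}$ for some $p$. These are the edges of the demand complex, that is, the demand type vectors of Baldwin and Klemperer (2019). Gross substitutes, for example, have only the switches $\pm e_l$ and $e_l-e_m$.

\begin{definition}
A list of integer vectors $v_1,\ldots,v_k$, with repetitions allowed, is {\em signable} if there are $\varepsilon_j\in\{-1,1\}$ such that
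\[
\varepsilon_1v_1+\cdots+\varepsilon_kv_k\,\in\,\{-1,0,1\}^L.
\]
It is an {\em odd cycle} if it is not signable but all its proper sublists are. It {\em fits} $\omega$ if
\[
|v_1|+\cdots+|v_k|\,\leq\,2\omega.
\]
\end{definition}

Every sublist of a list that fits also fits. So no odd cycle of switches fits $\omega$ if and only if every list of switches that fits $\omega$ is signable. Our main result is that, under this condition, aggregate demand has no gaps at or below the supply.

\begin{theorem}[Odd Cycle Theorem]\label{th:main}
Let $u_1,\ldots,u_N$ be valuations with demands $Q_1,\ldots,Q_N$. Suppose no odd cycle made of their switches fits $\omega$. Then for every $p\in\R^L$ and every integer vector $s\leq\omega$,
\[
s\,\in\,\sum_{i=1}^N\co Q_i(p)\qquad\Longrightarrow\qquad s\,\in\,\sum_{i=1}^NQ_i(p).
\]
\end{theorem}

\begin{remark}{\em
The usual argument for balanced matrices drops market-clearing constraints until a half-integral solution appears. That does not work here, since the solution may overuse a good whose constraint was dropped. We keep every market-clearing constraint and relax the consumers instead. Each cell of a demand complex lies in a chain of cells, one of each higher dimension, and we descend these chains one hyperplane at a time. The first step that creates a fractional vertex yields an odd cycle. It fits $\omega$ because it is built from the difference of two feasible allocations.}\hfill$\blacksquare$
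\end{remark}

\section{Economies with a Fixed Supply}

An example shows why the supply matters. The goods are a license $H$ and three sites $A$, $B$ and $C$, with one unit of each site. Consumers 1, 2 and 3 can each operate two of the sites, and earn 3 per site provided they hold a license. Consumer 4 wants only a license. Their binary valuations are in Table \ref{tab}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c}
Consumer & Valuation & Demand at $p=(2,2,2,2)$\\ \hline
1 & $3q_H(q_A+q_B)$ & $0$ or $v_1=(1,1,1,0)$\\
2 & $3q_H(q_B+q_C)$ & $0$ or $v_2=(1,0,1,1)$\\
3 & $3q_H(q_A+q_C)$ & $0$ or $v_3=(1,1,0,1)$\\
4 & $2q_H$ & $0$ or $e_H=(1,0,0,0)$
\end{tabular}
\caption{A market for licenses and sites. Goods are ordered $H,A,B,C$.}\label{tab}
\end{center}
\end{table}

The switches $v_1,v_2,v_3$ form an odd cycle, since the sites require any two of them to have opposite signs. Their sum is $(3,2,2,2)$. With two licenses the cycle fits, and there is no equilibrium. Indeed, the supply equals $\frac12(v_1+v_2+v_3+e_H)$, so the prices in the table minimize aggregate indirect utility. The minimum is 10, while the best allocation is worth 9, and the Duality Test fails. With one license the cycle does not fit, and the prices $(6,0,0,0)$ clear the market. Theorem \ref{th:license} below shows that this does not depend on the numbers. Unimodularity fails in both markets, so it cannot tell them apart.

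With one unit of each good, odd cycles are cycles in the ordinary sense. Say that a switch treats two goods that it uses as \textit{complements} if it moves them in the same direction, and as \textit{substitutes} otherwise.

\begin{proposition}[Unit Supply]\label{pr:unit}
Let $\mathcal{D}\subseteq\{-1,0,1\}^L$. Some odd cycle from $\mathcal{D}$ fits $\omega=(1,\ldots,1)$ if and only if there are $v_1,\ldots,v_k\in\mathcal{D}$ and distinct goods $l_1,\ldots,l_k$, with $k\geq2$ and $l_{k+1}=l_1$, such that
\begin{itemize}
\item[(i)] $v_j$ uses $l_j$ and $l_{j+1}$, and treats them as complements for an odd number of indices $j$;
\item[(ii)] none of the $L$ goods is used by more than two of $v_1,\ldots,v_k$.
\end{itemize}
\end{proposition}

The shortest case is $(1,-1),(1,1)$: one consumer sees two goods as substitutes and another sees them as complements. This is the example of non-existence in Bedard and Goeree (2023, Table 1). Longer cycles are also familiar as counterexamples. Theorem \ref{th:main} says that one of them can be found in \textit{every} counterexample. At the other extreme, when supply is large, the requirement that a cycle fit has no force.

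\begin{proposition}[Large Supply]\label{pr:large}
Suppose $\omega_l\geq L/2$ for all $l$. A set of switches has no odd cycle that fits $\omega$ if and only if it is totally unimodular.\footnote{That is, every square submatrix of the matrix with these columns has determinant $0$ or $\pm1$. For sets that contain the unit vectors, as the switches of any valuation on $\{0,1\}^L$ do, this is the same as unimodularity in the sense of Baldwin and Klemperer (2019).}
\end{proposition}

\begin{remark}\label{rem:limits}{\em
Baldwin and Klemperer (2019) allow arbitrary finite sets of feasible bundles. Theorem \ref{th:main} does not extend to that case. Place seven goods on a circle, one unit of each, and let consumer $j=1,\ldots,7$ have only the bundles $0$ and $v_j=e_j+e_{j+1}+e_{j+2}$. When all consumers are indifferent, the supply $\frac13\sum_jv_j$ is a gap in aggregate demand. Yet no odd cycle fits. A list that fits has at most four of these vectors, so Proposition \ref{pr:unit} would require $k=3$. The three goods would then be consecutive, and the middle one would be used three times. This example is an odd antihole, the second obstruction in the theory of perfect graphs. When values are assigned to all bundles, further switches appear, and the theorem shows that they always contain an odd cycle that fits.

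Note also that with multi-unit demand a valuation can have more switches than demand type vectors, because switches describe demand conditional on what the consumer already holds. Theorem \ref{th:main} therefore contains the sufficiency part of the Unimodularity Theorem for valuations on $\{0,1\}^L$, but not for all multi-unit valuations.}\hfill$\blacksquare$
\end{remark}

\section{Walrasian Equilibrium}

We first characterize the classes of valuations that guarantee equilibrium at $\omega$. We then apply the characterization to classes that are not unimodular.

\subsection{Equilibrium Existence with a Fixed Supply}

\begin{definition}
A Walrasian equilibrium consists of prices $p\in\R^L_+$ and bundles $q_i\in Q_i(p)$ such that $\sum_iq_i\leq\omega$, with equality for every good that has a positive price.
\end{definition}

Aggregate indirect utility is
\[
V(p)\,=\,\ip{p}{\omega}+\sum_{i=1}^N\max_q\,\bigl(u_i(q)-\ip{p}{q}\bigr).
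\]

\begin{theorem}[Existence]\label{th:exist}
If no odd cycle of the consumers' switches fits $\omega$, then a Walrasian equilibrium exists, and every minimizer of $V$ on $\R^L_+$ is an equilibrium price vector. If, in addition, the valuations are integer-valued, the prices can be chosen to be integers.
\end{theorem}

A particular economy can have an equilibrium despite an odd cycle, because the switches in the cycle may occur at prices far from equilibrium. For a class of valuations this cannot be relied on, once stand-alone values and initial holdings are allowed to vary.

\begin{definition}\label{def:domain}
A {\em domain} is a non-empty class $\mathcal{U}$ of valuations of either of the following kinds.
\begin{itemize}
\item[(a)] All its members are defined on $\{0,1\}^L$. It is closed under adding linear functions with non-negative coefficients, and under endowments: if $u\in\mathcal{U}$ and $a\in\{0,1\}^L$, then $q\mapsto u(\max(a,q))-u(a)$ is in $\mathcal{U}$.
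\item[(b)] It is closed under adding linear functions, and under conditioning: if $u\in\mathcal{U}$ is defined on $0\leq q\leq b$, and $a,b'\geq0$ are integer vectors with $a+b'\leq b$, then $q\mapsto u(a+q)-u(a)$ on $0\leq q\leq b'$ is in $\mathcal{U}$.
\end{itemize}
A domain {\em guarantees equilibrium at $\omega$} if every finite economy with valuations in $\mathcal{U}$ and supply $\omega$ has a Walrasian equilibrium.
\end{definition}

Case (a) is the usual combinatorial auction. The valuations on $\{0,1\}^L$ of a given demand type form a domain whenever there are any, and so do the monotone ones among them. Case (b) allows multi-unit demand.

\begin{theorem}[Domain Theorem]\label{th:domain}
A domain guarantees equilibrium at $\omega$ if and only if no odd cycle made of switches of its valuations fits $\omega$.
\end{theorem}

The test is finite, since an odd cycle has at most $L$ vectors (see the proof of Proposition \ref{pr:large}). It uses only the directions in which demand changes, and none of the numerical values.

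\begin{remark}{\em
Existence extends to income effects. Under the assumptions of Baldwin et al.\ (2020, Section 2), their Theorem 1 says that, for a fixed total endowment, equilibrium exists for all endowment allocations if and only if it exists in all the quasi-linear ``Hicksian'' economies. There markets clear exactly and prices may have either sign. Suppose the consumption sets are boxes whose sum contains $\omega$, and no odd cycle of switches of the Hicksian valuations fits $\omega$. In each Hicksian economy, a minimizer $p$ of $V$ on $\R^L$ satisfies $\omega\in\sum_i\co Q_i(p)$, and Theorem \ref{th:main} gives an equilibrium. So the economy with income effects has an equilibrium for every allocation of the endowment $\omega$.}\hfill$\blacksquare$
\end{remark}

\subsection{Domains That Are Not Unimodular}

Fix a tree $T$ whose nodes are the goods, and mark each edge as positive or negative. A \textit{tree valuation} on $\{0,1\}^L$ has the form
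\begin{equation}\label{eq:tree}
u(q)\,=\,\sum_lw_lq_l+\sum_{lm\in T}w_{lm}q_lq_m,
\end{equation}
where each $w_{lm}$ is zero or has the sign of its edge. These valuations form a domain. Candogan, Ozdaglar and Parrilo (2015) prove that it guarantees equilibrium with one unit of each good. The Unimodularity Theorem applies to it only when $T$ is a path. The next result contains both cases.

\begin{theorem}[Trees]\label{th:tree}
Tree valuations guarantee equilibrium at $\omega$ if and only if $\omega_l=1$ for every good $l$ with at least three neighbors in $T$.
\end{theorem}

In the second application consumers have different trees. Let good $H$ be a license, and let the other goods be sites that form the nodes of a graph $\Gamma$ with at least one edge. A \textit{license valuation} on $\{0,1\}^L$ is a linear function plus $q_H(\alpha q_l+\beta q_m)$, where $lm$ is an edge of $\Gamma$ and $\alpha,\beta\geq0$. These valuations also form a domain. In Table \ref{tab}, $\Gamma$ is a triangle.

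\begin{theorem}[Licenses]\label{th:license}
License valuations guarantee equilibrium at $\omega$ if and only if every cycle of odd length in $\Gamma$ has more than $2\omega_H$ edges.
\end{theorem}

If $\Gamma$ is a cycle of length $2k+1$, then $L=2k+2$, and equilibrium is guaranteed with $k$ units of each good but not with $k+1$. So no fixed level of supply can stand in for all others, and the bound $L/2$ in Proposition \ref{pr:large} cannot be lowered to $L/2-1$.

\section{Conclusions}

The Odd Cycle Theorem shows that every failure of Walrasian equilibrium in a quasi-linear economy with indivisible goods comes with an odd cycle of switches that fits the supply. The Domain Theorem shows that every such cycle produces a failure once linear terms and endowments can vary. Together they characterize the domains that guarantee equilibrium at any given supply. Unimodularity is the answer when supply is large. When supply is small, a designer can admit more complementarities, and the theorems say exactly which.

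We leave two questions open. The first is whether, with unit supply and arbitrary sets of feasible bundles, odd cycles and the odd antiholes of Remark \ref{rem:limits} are the only obstructions. The second is the complexity of finding an odd cycle that fits when the number of goods is large.

\newpage
\appendix

\section{Appendix: Proofs Section 2}

Throughout this appendix, every list of switches of $u_1,\ldots,u_N$ that fits $\omega$ is signable. A single switch fits, because $b\leq\omega$. Hence \textit{all switches lie in $\{-1,0,1\}^L$}.

A polytope is \textit{integral} if its vertices are integer points. We use two standard facts. First, a vertex of the intersection of a polytope with a hyperplane is either a vertex of the polytope or lies on an edge whose endpoints are strictly on opposite sides of the hyperplane. Second, if $m$ is the midpoint of an edge and both $m+\delta f$ and $m-\delta f$ are in the polytope for some $\delta>0$, then $f$ is parallel to the edge.

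The first lemma reduces the problem to binary valuations.

\begin{lemma}\label{lem:local}
Let $u$ be one of the valuations and let $x\in\co Q(p)$. Then $x$ is a convex combination of bundles $q\in Q(p)$ with $\lfloor x\rfloor\leq q\leq\lceil x\rceil$.
\end{lemma}

\pf{Proof} A \textit{slice} is obtained from $\co Q(p)$ by fixing some coordinates at integer values. We show that the vertices of every slice lie in $Q(p)$, by induction on the number of fixed coordinates. This is clear if none is fixed.

Let $P$ be a slice with vertices in $Q(p)$. Take an edge of $P$, and let $y,z$ be consecutive points of $Q(p)$ on it. Choose $\pi$ so that this edge is the set of maximizers of $\ip{\pi}{\cdot}$ on $P$. For small $\delta>0$, the best bundles at prices $p-\delta\pi$, among those with the given fixed coordinates, are the points of $Q(p)$ on the edge. Every bundle between $y$ and $z$ has those fixed coordinates, and the only points of $Q(p)$ on the edge that lie between $y$ and $z$ are $y$ and $z$ themselves. So $z-y$ is a switch and lies in $\{-1,0,1\}^L$. It follows that a hyperplane on which one more coordinate is a fixed integer can cross the edge only at a point of $Q(p)$. This completes the induction.

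Finally, a vertex of $\co Q(p)\cap\{\lfloor x\rfloor\leq q\leq\lceil x\rceil\}$ is also a vertex of the slice that fixes its integer coordinates, since the bounds on its other coordinates are slack. So it lies in $Q(p)$.\done

Now consider a binary valuation whose switches are among those of $u_1,\ldots,u_N$. Let $C$ be the convex hull of its bundles, which is a face of the unit cube. A \textit{cell} is a set $\co Q(p)$. The integer points of a cell are its vertices, and these are the demanded bundles. A face of a cell is again a cell, as is seen by perturbing $p$. In particular, the difference of adjacent vertices of a cell is a switch.

A cell $G=\co Q(p)$ of smaller dimension than $C$ is a facet of another cell. To see this, take $\pi$ such that $\ip{\pi}{\cdot}$ is constant on $G$ and larger at some other bundle. Move the prices to $p-t\pi$, raising $t$ until a new bundle is first demanded. Then $G$ is a proper face of the resulting cell, and so a facet of one of its faces.

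Let $W(G)$ be the linear space parallel to the affine hull $\aff G$. Following Rockafellar (1969), a non-zero vector in a linear space is \textit{elementary} if its support is minimal. Equivalently, every vector in the space that vanishes wherever it does is a multiple of it.

\begin{lemma}\label{lem:elem}
Let $G$ be a cell. Every elementary vector of $W(G)$ is a multiple of a switch. Every $d\in W(G)\cap\{-1,0,1\}^L$ is a sum of switches that are elementary in $W(G)$ and have disjoint supports.
\end{lemma}

\pf{Proof} \textit{Step 1.} Let $y,z$ be vertices of $G$, and let $F$ be the smallest face of $G$ that contains both. We claim that $z-y$ is a sum of switches in $W(F)$ with disjoint supports. If $y=z$ the sum is empty. Otherwise, let $y'$ be a vertex of $F$ adjacent to $y$. Every point of $F$ agrees with $y$ and $z$ wherever these agree. Hence the switch $y'-y$ and the vector $z-y'$ have disjoint supports. The smallest face containing $y'$ and $z$ lies in $F$, so the claim follows by induction on the size of the support.

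\textit{Step 2.} For a set of goods $S$, let
\[
R_S\,=\,\{(x,x')\in G\times G:\ x_l=x'_l\text{ for all }l\in S\}.
\]
We claim that $R_S$ is integral. This holds for $S=\emptyset$. Suppose $R_S$ is integral and $R_{S\cup\{l\}}$ is not. Then $R_S$ has an edge from $(y,y')$ to $(z,z')$ with $y_l-y'_l=-1$ and $z_l-z'_l=1$. Put $d=z-y$ and $d'=z'-y'$. Then $d_l=1$, $d'_l=-1$, and $d=d'$ on $S$.

Decompose $d$ and $d'$ by Step 1. The combined list has total size $|d|+|d'|\leq2\omega$, so it is signable. Let $f$ be the signed sum of the pieces of $d$, and $-f'$ that of the pieces of $d'$. Then $|f|=|d|$, $|f'|=|d'|$ and $f-f'\in\{-1,0,1\}^L$. Since $|d|=|d'|$ on $S\cup\{l\}$, we get $f=f'$ on $S\cup\{l\}$.

The midpoint of $y$ and $z$ is in the relative interior of the smallest face containing them, and $f$ is parallel to that face. The same holds for $y'$, $z'$ and $f'$. So from the midpoint of the edge we can move a little in both directions $\pm(f,f')$ within $R_S$. Hence $(f,f')$ is a multiple of $(d,d')$. This is impossible, because $f_l=f'_l\neq0$ while $d_l=-d'_l$.

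\textit{Step 3.} Let $c$ be elementary in $W(G)$, and let $S$ be the set of goods on which $c$ vanishes. For $x$ in the relative interior of $G$ and small $\delta>0$, the point $(x,x+\delta c)$ is in $R_S$. So $R_S$ has a vertex $(y,z)$ with $y\neq z$, and by Step 2 both $y$ and $z$ are vertices of $G$. The points of $G$ that agree with $y$ on $S$ form a face of $G$. This face lies on the line $y+\R c$, so it is the edge from $y$ to $z$. Thus $c$ is a multiple of the switch $z-y$.

\textit{Step 4.} Let $d\in W(G)\cap\{-1,0,1\}^L$ be non-zero. Among the non-zero $c\in W(G)$ whose non-zero entries have the same signs as the corresponding entries of $d$, take one with minimal support. It is elementary, for otherwise subtracting a suitable multiple of a vector with smaller support would shrink its support without reversing any sign. By Step 3 we can scale $c$ by a positive number to be a switch, and it then agrees with $d$ on its support. Repeat with $d-c$.\done

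\begin{lemma}\label{lem:facet}
Let the cell $G$ be a facet of the cell $G'$. There is a linear function $h$ on $W(G')$ with kernel $W(G)$ that takes integer values on integer vectors, and values in $\{-1,0,1\}$ on the switches that are elementary in $W(G')$.
\end{lemma}

\pf{Proof} Both spaces are rational, so there is a linear $h$ with kernel $W(G)$ that maps $W(G')\cap\Z^L$ onto $\Z$. Let $c$ be a switch that is elementary in $W(G')$, with $h(c)\neq0$, and let $l$ be a good that $c$ uses. A vector of $W(G')$ is determined by its coordinate $l$ together with the coordinates on which $c$ vanishes. Choose a minimal subset $B$ of these coordinates with the same property. Then $l\in B$, and the projection of $W(G')$ on $\R^B$ is an isomorphism.

For $m\in B$, let $c^m\in W(G')$ be the vector that projects to $e_m$. It is elementary and has an entry equal to 1, so it is an integer vector by Lemma \ref{lem:elem}. Also $c=\pm c^l$. For $m\neq l$, the vector
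\[
h(c^m)\,c^l-h(c^l)\,c^m
\]
spans the vectors of $W(G)$ that vanish on $B\setminus\{l,m\}$. So it is elementary in $W(G)$, and by Lemma \ref{lem:elem} its non-zero entries are equal in absolute value. Its entries at $l$ and $m$ are $h(c^m)$ and $-h(c^l)$. Hence $h(c^m)\in\{0,\pm h(c)\}$ for all $m\in B$.

Every integer vector of $W(G')$ is an integer combination of the $c^m$. So $h(c)$ divides every integer, and $h(c)=\pm1$.\done

\pf{Proof of Theorem \ref{th:main}} Write $s=\sum_ix_i$ with $x_i\in\co Q_i(p)$. Replace $u_i$ by the binary valuation $q\mapsto u_i(\lfloor x_i\rfloor+q)$ on $0\leq q\leq\lceil x_i\rceil-\lfloor x_i\rfloor$, and replace $s$ by $s-\sum_i\lfloor x_i\rfloor$, which is still at most $\omega$. This creates no new switches. By Lemma \ref{lem:local}, the new demand set at $p$ is a translate of a subset of $Q_i(p)$, and its convex hull contains $x_i-\lfloor x_i\rfloor$. So we may assume that all valuations are binary. Let $C_i$ be the convex hull of consumer $i$'s bundles.

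For cells $G_1,\ldots,G_N$ of the respective consumers, which need not be demanded at the same prices, define
\[
E(G_1,\ldots,G_N)\,=\,\Bigl\{(x_1,\ldots,x_N):\ x_i\in C_i\cap\aff G_i\text{ for all }i,\ \ \sum_ix_i=s\Bigr\}.
\]
We claim that all these polytopes are integral. The proof is by downward induction on $\sum_i\dim G_i$. If $\dim G_i=\dim C_i$ for all $i$, the constraints separate across goods. For each good they say that some numbers in $[0,1]$ have a given integer sum, so the polytope is integral.

Otherwise, say $\dim G_1<\dim C_1$. Let $G'_1$ be a cell that has $G_1$ as a facet, let $G'_i=G_i$ for $i>1$, and take $h$ from Lemma \ref{lem:facet}. Write $E$ and $E'$ for the two polytopes, and fix a vertex $a$ of $G_1$. Then
\[
E\,=\,\{x\in E':h(x_1-a)=0\},
\]
and $E'$ is integral by the induction hypothesis. Suppose $E$ is not. Then $E'$ has an edge with integer endpoints $y$ and $z$ such that $h(y_1-a)<0<h(z_1-a)$. Put $d=z-y$. Both values of $h$ are integers, so $h(d_1)\geq2$.

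By Lemma \ref{lem:elem}, write each $d_i$ as a sum of switches that are elementary in $W(G'_i)$ and have disjoint supports. By Lemma \ref{lem:facet}, two of the pieces of $d_1$, say $c$ and $c'$, satisfy $h(c)=h(c')=1$. Their difference $c-c'$ lies in $W(G_1)\cap\{-1,0,1\}^L$. Apply Lemma \ref{lem:elem} again to write $c-c'$ as a sum of switches in $W(G_1)$ with disjoint supports, and replace $c$ and $c'$ by these switches. The pieces of all consumers now form a list of total size
\[
\sum_i|d_i|\,\leq\,\sum_i(y_i+z_i)\,=\,2s\,\leq\,2\omega.
\]
The list fits, so it is signable. Let $f_i\in W(G'_i)$ be the signed sum of consumer $i$'s pieces. Then $|f_i|=|d_i|$. Each coordinate of $\sum_if_i$ is in $\{-1,0,1\}$ and has the same parity as that of $\sum_id_i=0$. So $\sum_if_i=0$.

It follows that both points $\frac12(y+z)\pm\frac12f$ are in $E'$. Since $\frac12(y+z)$ is the midpoint of an edge, $f=\pm d$. Now set to zero all coordinates of $f_1$ and $d_1$ outside the supports of $c$ and $c'$. What remains of $f_1$ is a signed sum of vectors in $W(G_1)$, on which $h$ is 0. What remains of $d_1$ is $c+c'$, on which $h$ is 2. This contradiction proves the claim.

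To finish, take a vertex $x$ of the non-empty polytope $\{x:x_i\in\co Q_i(p),\ \sum_ix_i=s\}$. Let $G_i$ be the face of $\co Q_i(p)$ that contains $x_i$ in its relative interior. All points of $E(G_1,\ldots,G_N)$ near $x$ belong to that polytope, so $x$ is also a vertex of $E(G_1,\ldots,G_N)$. By the claim, each $x_i$ is an integer point of $\co Q_i(p)$. Hence $x_i\in Q_i(p)$.\done

\section{Appendix: Proofs Section 3}

\pf{Proof of Proposition \ref{pr:unit}} A list from $\mathcal{D}$ fits if and only if it satisfies (ii). In such a list, a good used by one vector puts no condition on the signs. A good $l$ used by $v_j$ and $v_{j'}$ requires $\varepsilon_j\varepsilon_{j'}=-v_{jl}v_{j'l}$. Form the multigraph whose nodes are the entries of the list and whose edges are the goods used twice. The equations can be solved along a spanning forest, so they are solvable if and only if their right-hand sides have product 1 around every cycle. Around a cycle with nodes $v_1,\ldots,v_k$ and edges $l_1,\ldots,l_k$, the product is $\prod_j(-v_{j,l_j}v_{j,l_{j+1}})$. It equals $-1$ exactly when (i) holds.\done

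We next use the theorem of Ghouila-Houri (1962): an integer matrix is totally unimodular if and only if every sublist of its columns is signable. See Schrijver (1986, Th.\ 19.3).

\pf{Proof of Proposition \ref{pr:large}} Repeating columns preserves total unimodularity, so a totally unimodular set has no odd cycle. A set that is not totally unimodular has one, and we show that it fits. The odd cycle is not totally unimodular, so at most $L$ of its vectors already fail to be totally unimodular. These contain a list that is not signable. By minimality, the odd cycle therefore has at most $L$ vectors. If it has only one, it fits because $b\leq\omega$. Otherwise each of its vectors is signable on its own and so lies in $\{-1,0,1\}^L$. Its total size is then at most $L\leq2\omega_l$ in each coordinate $l$.\done

\section{Appendix: Proofs Section 4}

Adding $\pm e_l$ to a signable list leaves it signable, since its sign can be chosen against the current sum. The only switches of a linear valuation are of this form. So consumers with linear valuations can be added to an economy without creating an odd cycle.

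For $s\geq0$, let $\Phi(s)$ be the highest total expected value when consumers receive lotteries over bundles whose expectations sum to at most $s$. By linear programming duality,
\begin{equation}\label{eq:lp}
\Phi(s)\,=\,\min_{p\geq0}\ \ip{p}{s}+\sum_i\max_q\,\bigl(u_i(q)-\ip{p}{q}\bigr).
\end{equation}
Moreover, $p\geq0$ attains the minimum if and only if there are $x_i\in\co Q_i(p)$ with $\sum_ix_i\leq s$, with equality for the goods that have positive prices. For $s=\omega$ the function being minimized is $V$.

\pf{Proof of Theorem \ref{th:exist}} Let $0\leq s\leq\omega$ be an integer vector, and take $p$ and $x_i$ as above. Add a consumer 0 with valuation zero on $0\leq q\leq\omega$. She demands exactly the bundles that contain only goods of price zero, so $s-\sum_ix_i\in\co Q_0(p)$. By Theorem \ref{th:main}, $s=q_0+\sum_iq_i$ for some demanded bundles. Thus $\Phi(s)$ is attained without lotteries, and for $s=\omega$ we have a Walrasian equilibrium with prices $p$.

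Now suppose the valuations are integer-valued. The minimizers of $V$ form a polytope, because $\omega_l\geq1$. Let $p^*$ be its lexicographically largest point. Suppose $p^*_m$ is an integer for all $m<l$. We show that $p^*_l$ is an integer too.

Add a consumer with valuation $\sum_{m<l}p^*_mq_m$ on $\{0,1\}^L$. This adds $\sum_{m<l}\max(0,p^*_m-p_m)$ to $V$. The new minimizers are the old ones that agree with $p^*$ before coordinate $l$, and the largest value of $p_l$ among them is $p^*_l$. In the enlarged economy, let $\phi(t)=\Phi(\omega-te_l)$ for $t\in[0,1]$. By \eqref{eq:lp}, $\phi$ is concave, with right derivative $-p^*_l$ at 0. By the first paragraph, $r=\phi(0)-\phi(1)$ is a non-negative integer.

Add one more consumer, who can hold only one unit of good $l$ and values it at $r$. The highest value with lotteries becomes $\max_t\,(\phi(t)+rt)$. It is attained without lotteries, hence at $t=0$ or $t=1$. So $\phi(t)\leq\phi(0)-rt$ on $[0,1]$, and concavity gives equality. Therefore $p^*_l=r$.\done

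\pf{Proof of Theorem \ref{th:domain}} Sufficiency follows from Theorem \ref{th:exist}. For necessity, let $v_1,\ldots,v_k$ be an odd cycle with $c=\sum_j|v_j|\leq2\omega$. Let $v_j^{\pm}=\frac12(|v_j|\pm v_j)$. We find prices $p^*\geq0$, positive whenever $c_l>0$, and the following consumers with valuations in $\mathcal{U}$:
\begin{itemize}
\item[--] for each $j$, one whose demand at $p^*$ is $\{v_j^-,v_j^+\}$;
\item[--] for each $l$ with $p^*_l>0$, $\omega_l-\lceil c_l/2\rceil$ whose demand at $p^*$ is $\{e_l\}$;
\item[--] for each $l$ with $c_l$ odd, one whose demand at $p^*$ is $\{0,e_l\}$.
\end{itemize}

Let $v_j=y-x$ be a switch of $u\in\mathcal{U}$, and put $a=\min(x,y)$, so that $x=a+v_j^-$ and $y=a+v_j^+$. In case (b) of Definition \ref{def:domain}, condition $u$ on $a$ with $b'=|v_j|$. In case (a), endow the consumer with $a$ and make the goods that $v_j$ does not use very expensive. Either way, we obtain a valuation in $\mathcal{U}$ whose demand is $\{v_j^-,v_j^+\}$ at some prices. In the same way we obtain the demands $\{e_l\}$ and $\{0,e_l\}$, for every good in case (a) and for every good with $c_l>0$ in case (b).

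In case (b), let $p^*_l=1$ if $c_l>0$ and $p^*_l=0$ otherwise. In case (a), take $p^*$ positive and above the finitely many price vectors just used. Adding $\ip{p^*-p}{\cdot}$ to a valuation moves its demand at $p$ to $p^*$, and this gives the required consumers.

Give each consumer the midpoint of her demand set. This uses exactly $\omega_l$ of each good with a positive price and none of the other goods, so $p^*$ minimizes $V$. Suppose $(p,q)$ is a Walrasian equilibrium. Then $\sum_iu_i(q_i)=V(p)\geq V(p^*)$, and so
\[
0\,\geq\,\Bigl\langle p^*\Big|\,\omega-\sum_iq_i\Bigr\rangle+\sum_i\Bigl[\max_{q'}\bigl(u_i(q')-\ip{p^*}{q'}\bigr)-\bigl(u_i(q_i)-\ip{p^*}{q_i}\bigr)\Bigr].
\]
Every term on the right is non-negative, so all are zero. Thus $q_i\in Q_i(p^*)$ for all $i$, and every good with $p^*_l>0$ is sold out. Consumer $j$ receives $\frac12(|v_j|+\varepsilon_jv_j)$ for some sign $\varepsilon_j$. For a good with $c_l>0$, market clearing gives
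\[
\sum_j\varepsilon_jv_{jl}\,=\,2\lceil c_l/2\rceil-c_l-2\eta_l,
\]
where $\eta_l=0$ if $c_l$ is even and $\eta_l\in\{0,1\}$ if $c_l$ is odd. The right side is in $\{-1,0,1\}$. So the odd cycle is signable, a contradiction.\done

Both applications rest on the following description of switches.

\begin{lemma}\label{lem:forest}
Let $u$ have the form \eqref{eq:tree}, and let $T_u$ be the forest of edges with non-zero weight. A non-zero $v\in\{-1,0,1\}^L$ is a switch of $u$ if and only if its support $S$ is connected in $T_u$ and $w_{lm}v_lv_m>0$ for every edge $lm$ of $T_u$ within $S$.
\end{lemma}

\pf{Proof} Let $x$ and $x+v$ be bundles. The bundles between them are $x+v_A$ for $A\subseteq S$, where $v_A$ agrees with $v$ on $A$ and is zero elsewhere. Let $\kappa(A)$ be the sum of $w_{lm}v_lv_m$ over the edges between $A$ and $S\setminus A$. Expanding \eqref{eq:tree} shows that $u(x+v_A)+\frac12\kappa(A)$ is an affine function of the indicator vector of $A$.

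If $v$ is a switch from $x$, then comparing the total surplus of $A$ and $S\setminus A$ with that of $\emptyset$ and $S$ gives $\kappa(A)>0$ for all $A\neq\emptyset,S$. Conversely, if these inequalities hold, prices that cancel the linear part make $\emptyset$ and $S$ the only maximizers. The inequalities force $S$ to be connected. Each edge of a tree forms a cut by itself, so they are equivalent to the stated condition.\done

\pf{Proof of Theorem \ref{th:tree}} Choose $\sigma\in\{-1,1\}^L$ such that $\sigma_l\sigma_m$ is the sign of the edge $lm$ for every edge of $T$. Multiplying coordinate $l$ by $\sigma_l$ affects neither signability nor fit. By Lemma \ref{lem:forest}, the switches of the domain then become, up to sign, the indicator vectors of all subtrees of $T$.

If $l$ has three neighbors $m,m',m''$ and $\omega_l\geq2$, the subtrees $\{l,m,m'\}$, $\{l,m',m''\}$ and $\{l,m,m''\}$ form an odd cycle that fits.

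Now suppose every good with three or more neighbors is in unit supply. We show by induction on the number of edges that every list of subtrees that fits is signable. If $T$ is a path, the subtrees are intervals, and interval matrices are totally unimodular (Schrijver, 1986, Sec.\ 19.3). Otherwise, take a good $l$ with at least three neighbors, and split $T$ into two smaller trees that share only $l$. By induction, the non-empty intersections of the list with each part can be signed. A member of the list that meets both parts contains $l$. There are at most two such members, and if there are two, they have opposite signs in each signing. So after reversing one signing if necessary, the two agree and combine into a signing of the whole list. The result follows from Theorem \ref{th:domain}.\done

\pf{Proof of Theorem \ref{th:license}} By Lemma \ref{lem:forest}, the switches of the domain are, up to sign, the unit vectors and the vectors $e_H+e_l$ and $e_H+e_l+e_m$ for edges $lm$ of $\Gamma$.

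If $\Gamma$ has a cycle of odd length at most $2\omega_H$, the vectors $e_H+e_l+e_m$ along it form a list that fits. It is not signable, because consecutive vectors need opposite signs.

Otherwise, take any list that fits. We may drop its unit vectors and take the others to be non-negative. At most $2\omega_H$ vectors remain, since all of them use $H$. The edges of $\Gamma$ that occur in the list therefore form a bipartite graph. Split the sites into two sides accordingly, and associate with each good the set of entries of the list that use it. The sites on one side give disjoint sets, and $H$ gives the whole list, so together these sets form a laminar family: any two are disjoint or nested. The sites on the other side give a second laminar family. The incidence matrix of the union of two laminar families is totally unimodular (Schrijver, 2003, Th.\ 41.11). So the list is signable, and the result follows from Theorem \ref{th:domain}.\done

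\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=1pt\parsep=0pt}
\item Baldwin, E., O. Edhan, R. Jagadeesan, P. Klemperer and A. Teytelboym (2020). The equilibrium existence duality: Equilibrium with indivisibilities \& income effects. arXiv:2006.16939.
\item Baldwin, E. and P. Klemperer (2019). Understanding preferences: ``Demand types'', and the existence of equilibrium with indivisibilities. \textit{Econometrica} 87, 867--932.
\item Bedard, N. C. and J. K. Goeree (2023). Tropical analysis: With an application to indivisible goods. arXiv:2308.04593.
\item Berge, C. (1972). Balanced matrices. \textit{Mathematical Programming} 2, 19--31.
\item Bikhchandani, S. and J. W. Mamer (1997). Competitive equilibrium in an exchange economy with indivisibilities. \textit{Journal of Economic Theory} 74, 385--413.
\item Candogan, O., A. Ozdaglar and P. A. Parrilo (2015). Iterative auction design for tree valuations. \textit{Operations Research} 63, 751--771.
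\item Chudnovsky, M., N. Robertson, P. Seymour and R. Thomas (2006). The strong perfect graph theorem. \textit{Annals of Mathematics} 164, 51--229.
\item Conforti, M. and G. Cornu\'ejols (1995). Balanced $0,\pm1$-matrices, bicoloring and total dual integrality. \textit{Mathematical Programming} 71, 249--258.
\item Conforti, M., G. Cornu\'ejols and K. Truemper (1994). From totally unimodular to balanced $0,\pm1$ matrices: A family of integer polytopes. \textit{Mathematics of Operations Research} 19, 21--23.
\item Conforti, M., G. Cornu\'ejols and G. Zambelli (2004). Bicolorings and equitable bicolorings of matrices. In M. Gr\"otschel (ed.), \textit{The Sharpest Cut}. SIAM.
\item Danilov, V., G. Koshevoy and K. Murota (2001). Discrete convexity and equilibria in economies with indivisible goods and money. \textit{Mathematical Social Sciences} 41, 251--273.
\item Ghouila-Houri, A. (1962). Caract\'erisation des matrices totalement unimodulaires. \textit{Comptes Rendus de l'Acad\'emie des Sciences} 254, 1192--1194.
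\item Gul, F. and E. Stacchetti (1999). Walrasian equilibrium with gross substitutes. \textit{Journal of Economic Theory} 87, 95--124.
\item Huang, C. (2022). Firm-worker hypergraphs. arXiv:2211.06887.
\item Jagadeesan, R. and A. Teytelboym (2025). The economics of equilibrium with indivisible goods. \textit{Review of Economic Studies}, doi:10.1093/restud/rdaf106.
\item Kelso, A. S. and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. \textit{Econometrica} 50, 1483--1504.
\item Lang, X. and Z. Yang (2026). Utility functions, competitive equilibrium, and indivisibility. arXiv:2612.32975.
\item Rockafellar, R. T. (1969). The elementary vectors of a subspace of $R^N$. In \textit{Combinatorial Mathematics and Its Applications}, 104--127. University of North Carolina Press.
\item Schrijver, A. (1986). \textit{Theory of Linear and Integer Programming}. Wiley.
\item Schrijver, A. (2003). \textit{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.
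\item Sun, N. and Z. Yang (2006). Equilibria and indivisibilities: Gross substitutes and complements. \textit{Econometrica} 74, 1385--1402.
\item Tran, N. M. and J. Yu (2019). Product-mix auctions and tropical geometry. \textit{Mathematics of Operations Research} 44, 1396--1411.
\end{list}

\end{document}
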